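\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\newcommand{\NP}{{\sf NP}}
\newcommand{\QP}{{\sf QP}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\had}{\operatorname{had}}

\title{On Detecting $K_{3,3}$ as an Induced Minor}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{On Detecting $K_{3,3}$ as an Induced Minor}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Graph algorithms}
\keywords{induced minor, quasi-polynomial time, Wagner's theorem, induced disjoint paths}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
The {\sc $H$-Induced Minor} problem is known to be polynomial-time solvable if $H$ has at most five vertices or if $H=K_{2,\ell}$. Eagling-Vose, Martin, Paulusma and Trotignon (2026) asked for its complexity when $H=K_{3,3}$. We solve this case in quasi-polynomial time, so it is not \NP-complete unless $\NP\subseteq\QP$. The algorithm rests on an induced-minor analogue of Wagner's theorem: a graph with no $K_{3,3}$ induced minor either has a balanced separator of polylogarithmic independence number, or becomes planar, up to small pieces attached at three or fewer vertices, once a set of independence number at most two is deleted. To prove this, we bound the Hadwiger number of these graphs by a polynomial in their clique number and the logarithm of their order. We also obtain quasi-polynomial-time algorithms on this class for {\sc $H$-Induced Minor}, for every~$H$, and for {\sc Induced $k$-Disjoint Paths}, for every~$k$.
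\end{abstract}

\section{Introduction}\label{s-intro}

A graph $H$ is an {\it induced minor} of a graph $G$ if $H$ can be obtained by contracting edges in an induced subgraph of~$G$. For fixed $H$, the task of recognising the graphs $G$ with this property is called {\sc $H$-Induced Minor}. Its counterpart for ordinary minors is always polynomial-time solvable~\cite{RS95}. For induced minors the complexity depends on~$H$, and it is unknown even for some very small graphs.

We study the case $H=K_{3,3}$. Graphs with no $K_{3,3}$ minor are easy to recognise, since by a theorem of Wagner~\cite{Wa37} they are built from planar graphs and $K_5$ by gluing along at most two vertices. The class of graphs with no $K_{3,3}$ {\it induced} minor, which we denote by~$\CC$, is much larger. Besides the planar graphs, it contains all chordal graphs and all complements of triangle-free graphs, and it is closed under adding a universal vertex. Recognising it also involves routing. Take a planar graph with non-adjacent vertices $s$ and~$t$, and add a vertex adjacent to all other vertices except $s$ and $t$. The result is outside $\CC$ exactly when the planar graph has three $s$--$t$ paths whose interiors are disjoint and have no edges between them.

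\medskip
\noindent
{\bf Known Results.}
Fellows, Kratochv\'il, Middendorf and Pfeiffer~\cite{FKMP95} found the first graph $H$ for which {\sc $H$-Induced Minor} is \NP-complete. Later examples include a tree~\cite{KL24} and a subcubic graph~\cite{ABPT25}. Aboulker, Bonnet, Picavet and Trotignon~\cite{ABPT25} also showed that excluding an induced minor does not in general help with routing: {\sc Induced $2$-Disjoint Paths} is \NP-complete on string graphs, and these exclude the $1$-subdivision of $K_{3,3}$.

On the positive side, Bousquet et al.~\cite{BDDHMPT26} gave a polynomial-time algorithm for each $H=K_{2,\ell}$. Eagling-Vose, Martin, Paulusma and Trotignon~\cite{EMPT26}, completing work of Dallard, Dumas, Hilaire and Perez~\cite{DDHP25}, did the same for all graphs on at most five vertices. They posed $K_{3,3}$ as an open case.

Graphs with no $K_{2,\ell}$ induced minor have bounded tree-independence number~\cite{DMS24}. This fails for~$\CC$, which contains all grids. For graphs of bounded clique number that exclude both $K_{t,t}$ and a grid as induced minors, Chudnovsky, Codsi, Fischer and Lokshtanov~\cite{CCFL26} proved a sub-polynomial bound on the treewidth; see~\cite{CCEL26} for related results on tree-independence number.

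\medskip
\noindent
{\bf Our Results.}
Throughout, $n$ is the number of vertices of~$G$. Our main result is the following.

\begin{theorem}\label{t-main}
{\sc $K_{3,3}$-Induced Minor} can be solved in time $2^{(\log n)^{O(1)}}$.
\end{theorem}

\noindent
Hence the problem is not \NP-complete, unless all of \NP\ can be solved in quasi-polynomial time, which would refute the Exponential Time Hypothesis. We do not obtain a polynomial-time algorithm, and that part of the question in~\cite{EMPT26} remains open.

Theorem~\ref{t-main} follows from a structure theorem. For $X\subseteq V(G)$, we call the components of $G-X$ {\it flaps}, and we call $X$ a {\it core} if each flap has at most three neighbours. The {\it torso} of a core is obtained from $G[X]$ by making the neighbourhood of each flap a clique. A core is {\it planar} if its torso has a plane embedding in which each flap neighbourhood of size three bounds a face. A set $S$ is a {\it balanced separator} if no component of $G-S$ has more than $n/2$ vertices. We write $\alpha(S)$ for the independence number of $G[S]$.

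\begin{theorem}\label{t-wagner}
There is a constant $c$ such that every $G\in\CC$ has
\begin{itemize}
\item [(i)] a balanced separator $S$ with $\alpha(S)\leq(\log n)^c$; or
\item [(ii)] a set $Z$ with $\alpha(Z)\leq 2$ such that $G-Z$ has a planar core whose flaps each have at most $n/2$ vertices.
\end{itemize}
\end{theorem}

\noindent
The central step, proved in Section~\ref{s-clique}, compares the clique number $\omega(G)$ with the largest order $\had(G)$ of a complete minor of $G$.

\begin{theorem}\label{t-had}
There is a constant $c$ such that $\had(G)\leq(\omega(G)\log n)^c$ for every $G\in\CC$. Consequently, for every planar graph $H$, the graphs in $\CC$ with no induced minor $H$ have tree-independence number $(\log n)^{O(1)}$.
\end{theorem}

\noindent
To prove Theorem~\ref{t-had}, we sweep along many pairwise adjacent paths and find a ladder that the other paths close up with a twist. This gives the M\"obius ladder on six vertices, which is $K_{3,3}$. In Section~\ref{s-grid} we show that one large grid induced minor forces a planar core, and we deduce Theorem~\ref{t-wagner}. In Section~\ref{s-algo} we combine this with the method of Schrijver~\cite{Sc94} for planar disjoint paths. This yields Theorem~\ref{t-main} and also the next result. It shows that the hardness theorem of~\cite{ABPT25} is unlikely to hold with $K_{3,3}$ in place of its $1$-subdivision.

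\begin{theorem}\label{t-class}
On graphs in $\CC$, {\sc $H$-Induced Minor} can be solved in time $2^{(|V(H)|\log n)^{O(1)}}$, and {\sc Induced $k$-Disjoint Paths} can be solved in time $2^{(k\log n)^{O(1)}}$.
\end{theorem}

\section{Preliminaries}\label{s-pre}

Logarithms have base $2$, and in all bounds we assume $n\geq4$. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in~$S$, and let $N[S]=S\cup N(S)$. We identify paths and components with their vertex sets. Two disjoint sets are {\it adjacent} if some edge joins them, and {\it anti-complete} otherwise. Two sets {\it touch} if they intersect or are adjacent. An {\it $H$-model} consists of disjoint non-empty connected sets, called {\it bags}, one for each vertex of $H$, such that two bags are adjacent exactly when the corresponding vertices are. The class $\CC$ is closed under induced minors. In a graph of $\CC$, the common neighbours of three independent vertices form a set of independence number at most~$2$.

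The {\it tree-independence number} of $G$ is the least $k$ such that $G$ has a tree decomposition whose bags all have independence number at most $k$. A {\it bramble} is a family of pairwise touching connected sets. It is standard that every tree decomposition has a bag that is a balanced separator and, for each bramble, a bag that meets all its members. We use Ramsey's theorem in the following form: a graph with at least $s^a$ vertices and independence number at most $a$ has a clique of size~$s$.

\begin{lemma}\label{l-dense}
For every $\delta\in(0,1]$ there are constants $s$ and $\gamma>0$ such that the following holds for every graph in $\CC$ on $N$ vertices.
\begin{itemize}
\item [(i)] Among any $s$ independent vertices of degree at least $\delta N$, some three have at least $\gamma N$ common neighbours.
\item [(ii)] If there are at least $\delta N^2$ edges, then some set $U$ has $|U|\geq\gamma N$ and $\alpha(U)\leq s$.
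\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\lceil 3/\delta\rceil$ and $\gamma=s^{-4}$. In (i), at least $3N$ edges leave the $s$ vertices. So at least $N/s$ vertices are adjacent to three or more of them, and (i) follows. In (ii), at least $\delta N$ vertices have degree at least $\delta N$. If no $s$ of these are independent, let them form $U$. Otherwise let $U$ be the common neighbourhood given by~(i).
\end{proof}

\noindent
We need one result of Campbell et al.\ and two of Chudnovsky, E S and Lokshtanov.

\begin{theorem}[\cite{CDD24}]\label{t-twhad}
For every planar graph $H$, the graphs $G$ with no induced minor $H$ have treewidth $O(\had(G)^{10})$.
\end{theorem}

\begin{theorem}[\cite{CEL25}]\label{t-cel}
The following statements hold.
\begin{itemize}
\item [(i)] If the graphs $G$ of a hereditary class have treewidth $(\omega(G)\log n)^{O(1)}$, then they have tree-independence number $(\log n)^{O(1)}$.
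\item [(ii)] Given a graph with no induced subgraph $K_{3,3}$, one can list in time $2^{(\log n)^{O(1)}}$ sets of independence number $(\log n)^{O(1)}$ such that every set $S$ with $\alpha(S)\leq2$ lies in one of them.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c-cont}
Given $G\in\CC$ and $k\geq1$, one can list in time $2^{(k\log n)^{O(1)}}$ sets of independence number $(k\log n)^{O(1)}$ such that every set $S$ with $\alpha(S)\leq k$ lies in one of them.
\end{corollary}

\begin{proof}
Let $I$ be a maximum independent subset of $S$. For each $J\subseteq I$ with $|J|\leq 2$, the vertices of $S\setminus I$ whose neighbourhood in $I$ is $J$ form a set of independence number at most~$2$, by the choice of $I$. So do the common neighbours of any three vertices of $I$. Hence $S$ is a union of $O(k^3)$ sets of independence number at most $2$. It suffices to list all unions of that many sets from Theorem~\ref{t-cel}-(ii).
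\end{proof}

\noindent
Let $X$ be a core with torso $\Gamma$. The {\it trace} of a set $Y$ is $Y\cap X$. If $Y$ is connected and meets~$X$, then its trace is connected in $\Gamma$. If two such sets are adjacent, then so are their traces. Conversely, disjoint induced paths of $\Gamma$ {\it lift} to disjoint paths of $G$: replace each edge that is not in $G$ by a path through a flap. No flap is used twice, since its neighbourhood is a clique of $\Gamma$ of size at most three. We use the following weak form of the Two Paths Theorem.

\begin{theorem}[\cite{Se80,Th80}]\label{t-two}
Let $t_1,\ldots,t_4$ be distinct vertices of a graph in which every $t_1$--$t_3$ path meets every $t_2$--$t_4$ path. Then some core contains $t_1,\ldots,t_4$ and has a planar torso.
\end{theorem}

\section{Clique Minors}\label{s-clique}

In this section $G\in\CC$ and $\omega=\omega(G)$. We write $m\gg p$ if $m\geq(p\,\omega\log n)^c$ for a sufficiently large constant $c$. This constant may depend on other constants in the statement, but not on $G$ or $p$. Our first goal is an induced version of Menger's theorem for $\CC$; see~\cite{GKL23,HNST23} for such theorems in sparse classes.

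Let $x$ and $y$ be non-adjacent vertices joined by $m$ internally disjoint paths. Choose $m$ such paths with as few vertices as possible in total, and delete all other vertices. We call the interiors of the paths {\it rails}, and we direct them from $x$ to $y$. A {\it cut} is a set that contains one vertex of each rail and separates $x$ from $y$. Every other vertex is {\it before} or {\it after} the cut, according to its position on its rail; $x$ is before it and $y$ is after it. A set with one vertex from each rail is a cut if and only if
\begin{equation}\label{e-cut}
\text{no edge joins a vertex before it to a vertex after it.}
\end{equation}
Hence the railwise minimum and maximum of two cuts are cuts. By minimality and Menger's theorem, every vertex of a rail lies in a cut.

Fix a maximal chain $S_0<S_1<\dots<S_L$ of cuts, so $L<n$. Then $S_0$ and $S_L$ consist of the first and the last vertices of the rails. In fact, every vertex $v$ of a rail lies in some $S_\tau$. For if $v$ were strictly between $S_\tau$ and $S_{\tau+1}$, and $S$ were a cut containing $v$, then we could add $\min(\max(S,S_\tau),S_{\tau+1})$ to the chain.

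A {\it window} is an interval $J=[s,t]$ of integers in $[0,L]$. Windows are {\it consecutive} if each ends no later than the next one starts. The {\it segment} $Q[J]$ of a rail $Q$ is its subpath from $S_s$ to~$S_t$. The {\it interior} of the segment consists of the vertices of $Q$ after $S_s$ and before~$S_t$. A set of rails is {\it tight} on $J$ if their segments are pairwise adjacent. It is {\it full} on $J$ if the interiors of their segments are non-empty and pairwise adjacent.

\begin{lemma}\label{l-full}
Let $N$ be a constant, and let $\Lambda$ be a set of $\ell\gg p$ rails that is tight on $J$. Then some $p$ rails of $\Lambda$ form a set that is full on each of $N$ consecutive windows in~$J$.
\end{lemma}

\begin{proof}
For a window $J'$ and a set of rails, divide each segment into at most three {\it pieces}: its ends and its interior. Contracting the pieces and deleting all other vertices gives the {\it piece graph}, which is in $\CC$. By Ramsey's theorem, a set of pieces with bounded independence number contains only $\omega^{O(1)}$ ends.

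We first claim that, for every constant $\delta>0$ and every window $J'=[s',t']$, only boundedly many pairwise anti-complete segments can each be adjacent to at least $\delta\ell$ segments of rails in~$\Lambda$. Otherwise, choose in each of them a piece of degree at least $\delta\ell/3$. By Lemma~\ref{l-dense}-(i), three of these pieces, on rails $Q_1,Q_2,Q_3$, have $\Omega(\ell)$ common neighbours. These neighbours form a set of independence number at most~$2$, so one of them is the interior $A_1$ of the segment of a fourth rail. Let $A_2$ consist of $x$ and the vertices of $Q_1,Q_2,Q_3$ before $S_{s'}$. Let $A_3$ consist of $y$ and the vertices of these rails after $S_{t'}$. By~\eqref{e-cut}, the sets $A_1,A_2,A_3$ are pairwise anti-complete. With the three segments $Q_i[J']$ they form a $K_{3,3}$-model, a contradiction.

As $\ell>\omega$, the window $J$ is not a single point. For each pair of rails in $\Lambda$, fix an edge between their segments on $J$. By~\eqref{e-cut}, its ends lie in $S_\tau\cup S_{\tau+1}$ for some $[\tau,\tau+1]\subseteq J$. Sort the pairs by $\tau$ and divide the sorted list into $M=64N^2$ groups of nearly equal size. Let $J_j=[s_j,t_j]$ be the smallest window that contains $[\tau,\tau+1]$ for all pairs of group~$j$. Then $t_j\leq s_{j'}+1$ whenever $j<j'$.

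Let $U_j$ be the set of rails that lie in at least $\ell/(8M)$ pairs of group $j$. The group has at least $\ell^2/(3M)$ pairs, and at most $\ell^2/(8M)$ of them involve a rail outside $U_j$. Hence $|U_j|\geq\ell/(2\sqrt M)$, and $\sum_j|U_j|\geq4N\ell$. It follows that at least $2N\ell/M$ rails each lie in at least $2N$ of the sets $U_j$. So there are $2N$ indices $j$ whose sets $U_j$ have $\Omega(\ell)$ rails in common.

We start with these common rails and treat the $2N$ indices in turn. Suppose that $\ell'$ rails remain when we reach index $j$. By the claim, only boundedly many of their segments on $J_j$ are pairwise anti-complete. By Tur\'an's theorem, their piece graph has $\Omega(\ell'^2)$ edges. Lemma~\ref{l-dense}-(ii) gives a set of $\Omega(\ell')$ pieces with bounded independence number, and all but $\omega^{O(1)}$ of them are interiors. By Ramsey's theorem, we can keep $(\ell')^{\Omega(1)}$ rails that form a full set on $J_j$. Since $\ell\gg p$, at least $p$ rails remain at the end.

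Each of the $2N$ windows now has $t_j-s_j\geq2$, as its interiors are non-empty. So for chosen indices $j<j'<j''$ we have $t_j\leq s_{j'}+1\leq t_{j'}-1\leq s_{j''}$. Taking every second window proves the lemma.
\end{proof}

\noindent
Let $P$ and $Q$ be distinct rails. Choose one edge of $P[J]$ and one of $Q[J]$. These edges divide the rails into {\it heads} $P^-,Q^-$ and {\it tails} $P^+,Q^+$. We have a {\it gate} in $J=[s,t]$ if $P^-$ is anti-complete to $Q^+$ and $Q^-$ is anti-complete to $P^+$. Note that the heads are before $S_t$ and the tails are after $S_s$. The next lemma is the source of the logarithm in Theorem~\ref{t-had}.

\begin{lemma}\label{l-gate}
If a set $\Lambda$ of rails is full on $J$ and $|\Lambda|\gg1$, then two of its rails form a gate in~$J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-dense}-(ii) and Ramsey's theorem, there is an integer $q=(2\omega)^{O(1)}$ such that any $4q$ vertices span fewer than $q^2$ edges. Call a rail {\it constant} on a window if its segment is a single vertex. No rail of $\Lambda$ is constant on $J$. Repeatedly divide the current window $[s,t]$ into halves $[s,\tau]$ and $[\tau+1,t]$, and pass to a half on which the fewest rails of $\Lambda$ become constant. After at most $\lceil\log n\rceil$ steps the window is a single point and all rails are constant. Hence, at some step, each half has at least $2q$ rails that are constant on it but not on $[s,t]$. Choose disjoint sets $\Lambda_1$ and $\Lambda_2$ of $q$ such rails for the first and the second half.

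For $P\in\Lambda_1$, let $a$ be its vertex in $S_s\cap S_\tau$, and let $a'$ be the successor of $a$. For $Q\in\Lambda_2$, let $b$ be its vertex in $S_{\tau+1}\cap S_t$, and let $b'$ be the predecessor of $b$. By the choice of $q$, we can pick $P$ and $Q$ so that $\{a,a'\}$ is anti-complete to $\{b',b\}$. We divide $P$ at $aa'$ and $Q$ at $b'b$.

The set $P^-\setminus\{a\}$ is before $S_s$, and $Q^+$ is after $S_s$. The vertex $a$ is before $S_t$, and $Q^+\setminus\{b\}$ is after $S_t$. Since $ab$ is not an edge, $P^-$ is anti-complete to $Q^+$. Likewise, $Q^-\setminus\{b'\}$ is before $S_\tau$ and $P^+$ is after $S_\tau$, while $b'$ is before $S_{\tau+1}$ and $P^+\setminus\{a'\}$ is after $S_{\tau+1}$. Since $a'b'$ is not an edge, $Q^-$ is anti-complete to $P^+$.
\end{proof}

\noindent
A {\it ladder} in a window $W$ consists of five consecutive windows $J_i=[s_i,t_i]$ in $W$, and six rails $P_1,Q_1,P_2,Q_2,P_3,Q_3$ forming a set that is full on each of them, such that $P_i$ and $Q_i$ form a gate in $J_{2i-1}$ for $i\in\{1,2,3\}$. For $i\in\{1,2\}$, let
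\[
\hat P_i=\{v\in P_i^+ \mid v\text{ is before }S_{t_{2i}}\}\cup\{v\in P_{i+1}^- \mid v\text{ is after }S_{s_{2i}}\}.
\]
Let $\hat P_0=P_1^-$ and $\hat P_3=P_3^+$, and define $\hat Q_0,\ldots,\hat Q_3$ in the same way. For $i\in\{1,2\}$, fullness on $J_{2i}$ shows that $\hat P_i$ and $\hat Q_i$ are connected and adjacent to each other.

Consider the $i$th gate and its window $[s,t]$. In the sets of index less than $i$, all vertices outside the two heads of this gate are before $S_s$. In the sets of index at least $i$, all vertices outside its two tails are after $S_t$. By~\eqref{e-cut}, every edge between these two groups of sets joins a head to a tail. As we have a gate, both its ends lie on the same rail. We conclude:
\begin{equation}\label{e-ladder}
\text{the adjacent pairs with different indices are exactly $\hat P_{i-1},\hat P_i$ and $\hat Q_{i-1},\hat Q_i$.}
\end{equation}
The {\it body} of the ladder is $\hat P_1\cup\hat P_2\cup\hat Q_1\cup\hat Q_2$. It is connected, after $S_{s_1}$ and before $S_{t_5}$. So ladders in consecutive windows have anti-complete bodies.

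\begin{lemma}\label{l-rails}
There is no set of $\ell\gg1$ pairwise adjacent rails.
\end{lemma}

\begin{proof}
We first observe that if $\ell'\gg1$ rails form a tight set on a window $W$, then they contain four ladders in consecutive windows in $W$. Indeed, apply Lemma~\ref{l-full} with $N=20$, and then apply Lemma~\ref{l-gate} twelve times, each time avoiding the rails already used.

Now suppose the lemma is false. Pairwise adjacent rails are tight on $[0,L]$. By Lemma~\ref{l-full}, some set $\Lambda$ with $|\Lambda|\gg1$ is full on three consecutive windows $J',J,J''$. From now on we only use rails of $\Lambda$. Let $W\subseteq J$ be a minimal window that contains three ladders in consecutive windows. It exists by the observation.

Consider one of these three ladders. Suppose that two rails $R$ and $R'$, different from its six rails, are anti-complete to its body. Put
\[
A=\hat Q_0\cup R\cup\hat P_3\qquad\text{and}\qquad B=\hat P_0\cup R'\cup\hat Q_3.
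\]
Since $\Lambda$ is full on $J'$ and $J''$, these sets are connected, and they are adjacent to each other. By~\eqref{e-ladder}, we obtain a $K_{3,3}$-model with sides $\{A,\hat P_1,\hat Q_2\}$ and $\{B,\hat Q_1,\hat P_2\}$, a contradiction.

Hence all but at most $21$ rails of $\Lambda$ are disjoint from and adjacent to all three bodies. By~\eqref{e-cut}, so are their segments on $W$. As $G\in\CC$, no three of these segments are pairwise anti-complete. By Ramsey's theorem, $\lfloor\sqrt{|\Lambda|-21}\rfloor\gg1$ rails form a tight set on $W$. So $W$ contains four ladders in consecutive windows. The first three contradict the minimality of~$W$.
\end{proof}

\noindent
Lemma~\ref{l-rails} and Ramsey's theorem give the induced Menger theorem that we need.

\begin{corollary}\label{c-menger}
Let $K$ be a constant. If two non-adjacent vertices of $G\in\CC$ are joined by $m\gg1$ internally disjoint paths, then they are joined by $K$ paths with pairwise anti-complete interiors.
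\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t-had}]
Let $K$ be a large constant, let $m\gg1$, and let $p=18m+6$. Suppose that $G$ has a $K_h$-model with $h\gg p$. In each bag choose a minimal connected subset that is adjacent to at least $p$ other bags. If such a subset has more than one vertex, then it is the union of two smaller connected sets, so it is adjacent to fewer than $2p$ other bags. We can now find six pairwise anti-complete chosen sets $T_1,\ldots,T_6$. If at least half of the chosen sets are single vertices, we use Ramsey's theorem, and otherwise we pick them greedily.

For each $T_i$, reserve $3m$ bags adjacent to it, so that all $18m$ reserved bags are distinct and none contains one of $T_1,\ldots,T_6$. To each pair $ij$ with $i\leq3<j$, assign $m$ bags reserved for $T_i$ and $m$ reserved for $T_j$, using each bag once. As bags are pairwise adjacent, these $2m$ bags contain $m$ disjoint paths from $N(T_i)$ to $N(T_j)$. Apply Corollary~\ref{c-menger} to the graph formed by these bags together with $T_i$ and $T_j$, each contracted to a vertex. Its clique number is at most $\omega+1$. We obtain a family $\mathcal P_{ij}$ of $K$ pairwise anti-complete paths inside the $2m$ bags, each adjacent to $T_i$ and $T_j$.

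As $G\in\CC$, a third set $T_l$ is adjacent to at most two paths of $\mathcal P_{ij}$. For the same reason, the bipartite adjacency graph between two of the nine families contains no $K_{3,3}$, so it has $O(K^{5/3})$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem. Choose one path from each family uniformly at random. If $K$ is large, then with positive probability the nine paths are pairwise anti-complete, and each is adjacent to only two of $T_1,\ldots,T_6$. Adding the path from $\mathcal P_{ij}$ to $T_i$ gives a $K_{3,3}$-model, a contradiction.

This proves the bound on $\had(G)$. The second statement follows from it by Theorems~\ref{t-twhad} and~\ref{t-cel}-(i).
\end{proof}

\section{Grids}\label{s-grid}

From now on, {\it the grid} is the $500\times500$ grid. Let $G\in\CC$ have a model of the grid, with bags $V_p$ for $p\in\{1,\ldots,500\}^2$. We call both $p$ and $V_p$ a {\it cell}, and we measure distances between cells in the maximum norm. A cell is {\it inner} if its distance from the boundary of the grid is at least $5$. A {\it box} is the union of a $10\times10$ square of inner cells.

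Let $Z$ be the set of vertices that have a neighbour in every box, and let $G'=G-Z$. The set $Z$ meets no cell. As there are three pairwise anti-complete boxes, $\alpha(Z)\leq2$. We will find a planar core of $G'$ by excluding jumps and crosses, as in the Flat Wall Theorem~\cite{RS95}.

A {\it block} $C$ is a $2\times2$ square of inner cells $C_1,\ldots,C_4$, in cyclic order. Its $i$th {\it arm} is a straight line of cells that starts next to $C_i$ and leads away from $C$, where the four arms run in four different directions. The $i$th arm is anti-complete to $C\setminus C_i$. A {\it cross} on $C$ is a pair of disjoint connected sets $Y_1,Y_2$ outside $C$ such that
\begin{itemize}
\item the cells of $C$ adjacent to $Y_1$ are $C_1$ and $C_3$, and those adjacent to $Y_2$ are $C_2$ and $C_4$; and
\item some path from $Y_1$ to $Y_2$ has no internal vertex in $N[C]$.
\end{itemize}
No block has a cross, since adding the interior of a shortest such path to $Y_1$ would give a $K_{3,3}$-model with sides $\{Y_1,C_2,C_4\}$ and $\{Y_2,C_1,C_3\}$.

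\begin{lemma}\label{l-jump}
If a path of $G'$ joins an inner cell $V_p$ to a cell $V_q$, and its interior meets no cell, then $p$ and $q$ are at distance at most $1$.
\end{lemma}

\begin{proof}
Let $I$ be the interior of a shortest counterexample, so $I\neq\emptyset$. We claim that some box is anti-complete to $I$. If $|I|=1$, this holds by the definition of $Z$. If $|I|\geq2$, then by minimality every inner cell adjacent to $I$ is at distance at most $1$ from $p$ or from $q$, and the claim follows. Let $C$ be the block in the middle of this box. Note that $p$ and $q$ are outside the box.

Let $t_i$ be the first cell of the $i$th arm. Obtain a graph $\Gamma_0$ from the grid by adding the edge $pq$, and deleting $C$ and its four neighbours other than $t_1,\ldots,t_4$. Disjoint $t_1$--$t_3$ and $t_2$--$t_4$ paths in $\Gamma_0$ would give a cross on $C$, with $I$ in the role of the edge $pq$. So by Theorem~\ref{t-two}, $\Gamma_0$ has a core that contains $t_1,\ldots,t_4$ and has a planar torso. The cell $p$ is joined to $t_1,\ldots,t_4$ by four paths of $\Gamma_0$ that share only their first vertex, and so is each of its four neighbours in the grid. Hence these five cells are in the core.

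Divide the cycle of eight cells around $p$ into three paths, each containing a neighbour of $p$. These three paths, the vertex $p$, and the rest of $\Gamma_0$ form a $K_5$-model in $\Gamma_0$. All five bags meet the core, so their traces form a $K_5$-model in the torso, a contradiction.
\end{proof}

\noindent
Let $c_1=(120,120)$ and $c_2=(380,380)$. For $c\in\{c_1,c_2\}$ and $1\leq j\leq90$, the {\it ring} $R_j(c)$ is the union of the cells at distance $j$ from $c$. The {\it disc} $D_j(c)$ is the component of $G'-R_j(c)$ that contains $V_c$. By Lemma~\ref{l-jump}, $D_j(c)$ contains the cells at distance less than $j$ from $c$ and meets no other cell. Thus the discs around $c$ are nested, and every disc around $c_1$ is disjoint from every disc around $c_2$. A connected set of $G'$ that meets $D_j(c)$ but is not contained in $D_{j+3}(c)$ meets the four rings $R_j(c),\ldots,R_{j+3}(c)$.

If a core of $G'$ meets every inner cell, and $A$ is one of its flaps, then every inner cell that meets $N_{G'}[A]$ contains a neighbour of $A$. There are at most three such cells. Hence:
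\begin{equation}\label{e-local}
\text{if $N_{G'}[A]$ meets $D_j(c)$, then it is contained in $D_{j+3}(c)$.}
\end{equation}

\begin{lemma}\label{l-core}
Given the grid model, we can find in polynomial time a planar core of $G'$ that meets every inner cell.
\end{lemma}

\begin{proof}
We maintain a core $X$ that meets every inner cell, and its torso $\Gamma$, starting with $X=V(G')$. Suppose that a non-empty connected set $A$ of $\Gamma$ has at most three neighbours in $\Gamma$ and is disjoint from some ring. Let $\hat A$ be the union of $A$ and the flaps adjacent to it. Then $\hat A$ is connected in $G'$ and $N_{G'}(\hat A)=N_\Gamma(A)$, so $X\setminus A$ is a core. Moreover, $\hat A$ contains no inner cell $V_p$. Otherwise $p$ is not on the ring, and the grid has four paths from $p$ to the ring that share only $p$. The cells of each path would contain a neighbour of~$\hat A$, giving four neighbours. So we may replace $X$ by $X\setminus A$. Such sets $A$ can be found by trying all sets of at most three vertices. When no replacement is possible,
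\begin{equation}\label{e-reduced}
\text{every non-empty connected set of $\Gamma$ with at most three neighbours meets all rings.}
\end{equation}
We show in three steps that $X$ is now planar. We use the following fact several times.
\begin{equation}\label{e-leave}
\parbox{0.86\linewidth}{If a path of $\Gamma$ starts in $D_j(c)$ and ends outside it, then one of its vertices other than the first is in, or is adjacent to, the trace of $R_j(c)$.}
\end{equation}
Indeed, the corresponding walk in $G'$ meets $R_j(c)$. If it does so inside a flap, then this flap has a neighbour in $R_j(c)$, and the neighbourhood of the flap is a clique of $\Gamma$.

\medskip
\noindent
{\bf Step 1.} {\it For each $c\in\{c_1,c_2\}$, the graph $\Gamma-D_{10}(c)$ is planar.}\\
We omit $c$ from the notation. Let $C$ be a block containing $c$, with arms reaching to distance~$20$ from $c$. In the $i$th arm, take a path $\Pi_i$ that starts at a neighbour of $C_i$ and stops at its first vertex $t_i$ in $X\setminus D_6$. Note that $N_{G'}[C]\subseteq D_3$.

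Suppose that $\Gamma-D_6$ has disjoint $t_1$--$t_3$ and $t_2$--$t_4$ paths. Take them to be induced and lift them to paths $P$ and $P'$ of $G'$. By~\eqref{e-local}, the flaps used in the lifting avoid $D_3$. If $\Pi_2$ met a flap used by $P$, then both $\Pi_2$ and $P$ would contain two neighbours of this flap. They would then share a vertex of $X\setminus D_6$. This vertex can only be $t_2$, which is not on $P$. So $\Pi_2$ is disjoint from $P$. By symmetry, $\Pi_1\cup P\cup\Pi_3$ and $\Pi_2\cup P'\cup\Pi_4$ are disjoint. They are joined through the cells outside $D_6$, so they form a cross on $C$, a contradiction.

By Theorem~\ref{t-two}, $\Gamma-D_6$ has a core that contains $t_1,\ldots,t_4$ and has a planar torso. Let $A$ be a flap of this core. Its at most three neighbours in $\Gamma-D_6$ avoid some ring $R_j$ with $7\leq j\leq10$ and some arm. The traces of this ring and of the part of this arm outside $D_6$ together form a connected set that contains some $t_i$. So $A$ is anti-complete to the trace of $R_j$. By~\eqref{e-reduced}, $A$ has a neighbour in $D_6$, and then $A\subseteq D_j$ by~\eqref{e-leave}. Hence all flaps lie in $D_{10}$, and $\Gamma-D_{10}$ is a subgraph of the planar torso.

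\medskip
\noindent
{\bf Step 2.} {\it The graph $\Gamma$ is planar.}\\
Let $O$ be a cycle of $\Gamma$ that passes through the traces of the cells of $R_{30}(c_1)$ in cyclic order, meeting each in a path. For $i\in\{1,2\}$, let $B_i$ be the component of $\Gamma-O$ that contains the traces of $D_{20}(c_i)$ and $R_{20}(c_i)$. Note that $B_2$ also contains the trace of $R_{40}(c_1)$.

Embed $\Gamma-D_{10}(c_1)$ in the plane and contract the trace of each cell at distance $20,\ldots,40$ from $c_1$. This turns $O$ into the cycle of cells at distance $30$. The cells at distance $20,\ldots,29$ and those at distance $31,\ldots,40$ form two connected sets, each adjacent to all non-corner cells of this cycle. They therefore lie on opposite sides of it. So $O$ separates the traces of $R_{20}(c_1)$ and $R_{40}(c_1)$ in $\Gamma-D_{10}(c_1)$. It also separates them in $\Gamma$: by~\eqref{e-leave}, a path between them touches the trace of $R_{20}(c_1)$ after its last visit to $D_{10}(c_1)$. Thus $B_1\neq B_2$.

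For the same reason, every neighbour of $B_i$ on $O$ is a neighbour of the component of $B_i-D_{10}(c_i)$ that contains the trace of $R_{20}(c_i)$. So the graph $\Gamma/B_i$, obtained by contracting $B_i$ to a vertex, is a minor of $\Gamma-D_{10}(c_i)$ and is planar. Recall that a graph with a cycle $O$ is planar if and only if the union of $O$ with each single bridge of $O$ is planar and the overlap graph of the bridges is bipartite (see~\cite{MT01}). Each bridge of $O$ in $\Gamma$ occurs unchanged in $\Gamma/B_1$ or in $\Gamma/B_2$. The overlap graph depends only on the attachments of the bridges, so it is the same in $\Gamma$ as in $\Gamma/B_1$. Hence $\Gamma$ is planar.

\medskip
\noindent
{\bf Step 3.} {\it Every triangle $T$ of $\Gamma$ bounds a face.}\\
Otherwise $\Gamma-T$ is disconnected. Some ring avoids $T$, and its trace lies in one component of $\Gamma-T$. Any other component contradicts~\eqref{e-reduced}.
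\end{proof}

\noindent
The core in Lemma~\ref{l-core} may have a flap with more than $n/2$ vertices. In that case we look for a better grid model. By Theorem~\ref{t-had}, we can fix $\kappa=(\log n)^{O(1)}$ with $\kappa\geq5$ that bounds the tree-independence number of all graphs in $\CC$ with at most $n$ vertices and no grid model.

Suppose that $G$ has no balanced separator of independence number at most $\kappa$. For each set $S$ with $\alpha(S)\leq\kappa$, let $\beta(S)$ be the component of $G-S$ with more than $n/2$ vertices. Call an induced subgraph $G_0$ of $G$ {\it rich} if it has a bramble such that every $\beta(S)$ contains a member. The graph $G$ is rich, as the sets $\beta(S)$ pairwise intersect. No set $S$ with $\alpha(S)\leq\kappa$ meets all members of such a bramble. So a rich graph has tree-independence number greater than $\kappa$, and hence has a grid model.

\begin{lemma}\label{l-rich}
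Let $G_0$ be rich. Take a grid model in $G_0$, and apply Lemma~\ref{l-core} to this model in~$G$. If the resulting core of $G-Z$ has a flap $F$ with more than $n/2$ vertices, then we can find in polynomial time a vertex $w$ such that $G_0-w$ is rich.
\end{lemma}

\begin{proof}
Let $T=N_{G'}(F)$. By~\eqref{e-local}, $F\cup T$ avoids $D_{60}(c)$ for some $c\in\{c_1,c_2\}$. Let $w$ be any vertex of $V_c$. For $j\in\{1,\ldots,5\}$, put
\[
E_j=D_{11j-9}(c)\qquad\text{and}\qquad W_j=R_{11j-9}(c)\cup\dots\cup R_{11j}(c).
\]
The sets $W_j$ are connected, pairwise anti-complete and contained in $G_0$. Each contains a box, and $N_G(E_j)\subseteq W_j\cup Z$. So every connected set of $G$ that touches $E_j$ and is not contained in $E_j$ touches $W_j$.

Let $\mathcal B$ be a bramble showing that $G_0$ is rich. We have $\alpha(T\cup Z)\leq5$ and $F=\beta(T\cup Z)$. Hence every member of $\mathcal B$ touches $F$, and so has a vertex outside $D_{60}(c)$. Obtain $\mathcal B'$ from $\mathcal B$ by replacing each member $B$ that contains $w$ by the five sets $B_j=(B\setminus E_j)\cup W_j$. They avoid $w$, and they are connected because every component of $B\setminus E_j$ touches $E_j$.

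We check that $\mathcal B'$ is a bramble. An unchanged member touches $B$, so it touches $B\setminus E_j$ or $E_j$. In both cases it touches $B_j$. Now take new members $B_j$ and $B'_l$ with $j\leq l$. If $j=l$, they intersect. If $j<l$, then $B_j$ meets $E_l$ and is not contained in it, so $B_j$ touches $W_l\subseteq B'_l$.

Finally, let $\alpha(S)\leq\kappa$. Suppose first that $S$ avoids some $W_j$, and let $B\in\mathcal B$ lie in $\beta(S)$. Then $B$ or $B_j$ is a member of $\mathcal B'$ that lies in $\beta(S)$. Now suppose that $S$ meets all five sets $W_j$. These are anti-complete to each other and to $F$, so $\alpha(S\cap F)\leq\kappa-5$. Thus $S^*=(S\cap F)\cup T\cup Z$ has $\alpha(S^*)\leq\kappa$. The set $\beta(S^*)$ lies in $F\setminus S$, and hence in $\beta(S)$. It contains a member of $\mathcal B$. This member avoids $w$, so it belongs to $\mathcal B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-wagner}]
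Suppose that $G$ has no balanced separator of independence number at most $\kappa$. Take a grid model in a minimal rich subgraph. By Lemma~\ref{l-rich}, the set $Z$ and the core from Lemma~\ref{l-core} satisfy~(ii).
\end{proof}

\section{The Algorithm}\label{s-algo}

We solve a more general problem, which we call {\sc List Linkage}. An instance consists of a graph $G$, {\it terminals} $s_i,t_i$ and a {\it list} $L_i\subseteq V(G)$ for each $i\in\{1,\ldots,k\}$, and a set of pairs $\{i,j\}$ called {\it conflicts}. We allow $s_i=t_i$. A {\it solution} consists of disjoint paths $P_1,\ldots,P_k$ such that $P_i$ is an $s_i$--$t_i$ path in $G[L_i]$, and $P_i$ is anti-complete to $P_j$ for each conflict $\{i,j\}$. {\sc Induced $k$-Disjoint Paths} is the case where all lists equal $V(G)$ and all pairs are conflicts. Our algorithms return a solution if there is one.

\begin{lemma}\label{l-reduce}
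For a graph $H$ on $h$ vertices, finding an $H$-model in $G$ reduces to $n^{O(h^2)}$ instances of {\sc List Linkage} on $G$, each with $O(h^2)$ paths.
\end{lemma}

\begin{proof}
In an $H$-model, fix one edge between each two adjacent bags. Shrink each bag to a minimal non-empty tree that contains its ends of these edges. Each tree can be partitioned into $O(h)$ paths so that the fixed edges, and the tree edges between different paths, all join ends of paths. We guess the ends of these paths, the bags they belong to, and the joining edges. All lists are $V(G)$, and two paths are in conflict if they belong to bags of distinct non-adjacent vertices of $H$. Every solution gives an $H$-model, and the correct guess has a solution.
\end{proof}

\noindent
The next lemma is an application of Schrijver's method~\cite{Sc94}. The treatment of conflicts follows the idea that Kobayashi~\cite{Ko09} used for induced paths.

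\begin{lemma}\label{l-planar}
{\sc List Linkage} can be solved in time $n^{O(k)}$ on planar graphs.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Embed it and replace each edge by two opposite arcs. Attach a new source of degree one to each $s_i$ and a new sink of degree one to each $t_i$, and add them to $L_i$. We label arcs with elements of the free group on $g_1,\ldots,g_k$. A system of disjoint directed paths from the sources to their sinks gives the labelling with $g_i$ on the arcs of the $i$th path and $1$ elsewhere. A curve between two faces that avoids all vertices {\it reads} the product of the labels of the arcs it crosses, where a label is inverted if the arc is crossed from right to left. Two labellings $\varphi,\psi$ are {\it homologous} if some map $f$ from the faces to the group, equal to $1$ on the outer face, satisfies $\psi(a)=f(\mathrm{left}(a))^{-1}\varphi(a)f(\mathrm{right}(a))$ for all arcs $a$. Schrijver proved the following.
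\begin{itemize}
\item In time $n^{O(k)}$ one can list labellings, called flows, such that the labelling of every system of disjoint paths is homologous to one of them.
\item Suppose we are given a labelling, a set of curves, and for each curve a set of permitted reduced words that is closed under taking contiguous subwords. In polynomial time one can find a homologous labelling in which every curve reads a permitted word, if there is one. (This is his cohomology feasibility problem.)
\end{itemize}
For each listed flow, we look for a homologous labelling with the following properties.
\begin{itemize}
\item [(i)] Each arc $uv$ has label $1$, or a label $g_i$ with $u,v\in L_i$.
\item [(ii)] Each curve that makes at most one turn closely around a vertex reads a word of length at most $1$.
\item [(iii)] For each edge $uv$, each curve that makes at most one turn around $u$, then runs along $uv$, and then makes at most one turn around $v$, reads a word of length at most $2$. This word is not $g_i^{\pm1}g_j^{\pm1}$ for a conflict $\{i,j\}$.
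\end{itemize}
There are polynomially many such curves. The labelling of a solution satisfies (i) and (ii). It also satisfies (iii), since a turn around a vertex can read $g_i^{\pm1}$ only if this vertex is on $P_i$.

Conversely, take a labelling with these properties that is homologous to a flow. As shown in~\cite{Sc94}, (i) and (ii) imply that the arcs labelled $g_i$ contain a path from the $i$th source to the $i$th sink, and that no vertex is incident with two different generators. By (i), these paths respect the lists. Suppose that an edge $uv$ joins the $i$th path to the $j$th for a conflict $\{i,j\}$. Extend a curve along $uv$ around $u$ and around $v$, in each case until it has crossed one arc with a label other than $1$. This curve reads $g_i^{\pm1}g_j^{\pm1}$, contradicting (iii).
\end{proof}

\begin{lemma}\label{l-flaps}
{\sc List Linkage} can be solved in time $n^{O(k)}$ if we are given a planar core that contains all terminals.
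\end{lemma}

\begin{proof}
For each flap neighbourhood $T$, let $A_T$ be the union of the flaps with neighbourhood $T$. We delete $A_T$. For each $T'\subseteq T$ with $|T'|\geq2$, we add a vertex $u_{T,T'}$ with neighbourhood $T'$. We put it in $L_i$ if $A_T\cap L_i$ has a connected subset whose set of neighbours in $T$ is exactly $T'$. To test this, delete the neighbours of $T\setminus T'$ and inspect the components. The new graph is planar: vertices with $|T'|=2$ are drawn along edges of the torso, and a vertex with $|T'|=3$ is drawn in the face bounded by $T$.

A path that enters $A_T$, or uses some $u_{T,T'}$, contains two vertices of $T$. So in either graph at most one path of a solution does so. Given a solution in $G$, replace each maximal subpath in $A_T$ by the vertex $u_{T,T'}$ with the same neighbours in $T$. Given a solution in the new graph, replace each $u_{T,T'}$ on $P_i$ by the connected set that put it in $L_i$. Both operations preserve connectivity, lists, disjointness and non-adjacency. So the two instances are equivalent, and we apply Lemma~\ref{l-planar}.
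\end{proof}

\noindent
We are now ready to give our algorithm.

\begin{theorem}\label{t-linkage}
{\sc List Linkage} can be solved in time $2^{(k\log n)^{O(1)}}$ if we are given a vertex $v$ with $G-v\in\CC$.
\end{theorem}

\begin{proof}
We first explain how to {\it split} an instance at a set $Y$. Let $U_1,\ldots,U_q$ be disjoint sets, each a union of components of $G-Y$, and let $U_0\supseteq Y$ consist of all other vertices. We guess which vertices of $Y$ lie on each path of a solution, in which order, and what their neighbours on the path are. From each list $L_i$ we remove the vertices of $Y$ that were not guessed for $P_i$. For each conflict $\{i,j\}$, we also remove from $L_i$ all neighbours of the vertices of $Y$ guessed for~$P_j$.

Cutting the paths at their edges between different sets $U_j$ gives subpaths with known ends. Each subpath inherits the list and the conflicts of its path. In this way we get an instance on each $G[U_j]$. For the correct guess, all these instances have solutions. Conversely, for any guess, solutions of these instances combine to a solution, since every edge between different sets $U_j$ has an end in $Y$. If $U_0=Y$, then the guess already specifies the paths in $U_0$, and we only need to check them.

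We start by splitting at $\{v\}$, which leaves an instance on a graph in $\CC$. We solve instances with fewer than four vertices directly. Given a larger instance with $k'$ paths on a graph $G^*\in\CC$ with $n^*$ vertices, we try both of the following steps. The value of $\kappa$ is the one for~$n$.

\medskip
\noindent
{\bf Step A.} List the sets from Corollary~\ref{c-cont} that cover all sets of independence number at most $\kappa+1$. For each listed set $Y$ that is a balanced separator of $G^*$, split at $Y$, guessing at most $2k\alpha(Y)$ vertices of $Y$. Recurse on the components of $G^*-Y$.

\medskip
\noindent
{\bf Step B.} Try to find, as described below, a set $Z$ with $\alpha(Z)\leq2$ and a planar core of $G^*-Z$ whose flaps have at most $n^*/2$ vertices. If this succeeds, split at $Z$, guessing at most $4k$ of its vertices, to get an instance on $G^*-Z$. Let $U_1,\ldots,U_q$ be the flaps that contain a terminal of this instance, and let $Y$ be the union of their neighbourhoods. Then $|Y|=O(k'+k)$. Split at $Y$ and recurse on $U_1,\ldots,U_q$. In the instance on $U_0$ all terminals are in the core, so we solve it by Lemma~\ref{l-flaps}.

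\medskip
\noindent
If the original instance has a solution, then it has one whose paths are induced. Their union is covered by $2k$ independent sets, so it meets every set $Y$ in at most $2k\alpha(Y)$ vertices. Hence, at every level of the recursion, our guesses include those that describe the subpaths of this solution. So the algorithm is correct provided that, in each call, Step A or Step B finds a set at which to split.

The recursion has depth at most $\log n$. Splitting at a listed set or at $Z$ adds at most $k(\log n)^{O(1)}$ paths. Passing to a flap adds at most three more, as a flap has at most three neighbours. So $k'\leq k(\log n)^{O(1)}$ throughout. Apart from the search in Step B, each call therefore takes time $2^{(k\log n)^{O(1)}}$ and makes at most that many recursive calls.

It remains to describe the search. On graphs in $\CC$ of tree-independence number at most $\kappa+1$, Step A always finds a balanced separator, so the algorithm is correct without Step B. This lets us find a grid model in any $G_0\in\CC$, or conclude that there is none, in time $2^{(\log n)^{O(1)}}$. Namely, we add the vertices of $G_0$ one at a time. After each addition we apply Lemma~\ref{l-reduce} and the algorithm without Step B, and we stop when a model is found. Each graph that we test has tree-independence number at most $\kappa+1$, since the previous one had no grid model.

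Now put $G_0=G^*$. As long as $G_0$ has a grid model, find one and apply Lemma~\ref{l-core} to it in $G^*$. If all flaps have at most $n^*/2$ vertices, the search succeeds. Otherwise, choose $w$ as in the proof of Lemma~\ref{l-rich}, delete it from $G_0$ and repeat. There are at most $n$ rounds. If $G^*$ has a balanced separator of independence number at most $\kappa$, then Step A finds a set at which to split. If it has none, then $G_0$ stays rich by Lemma~\ref{l-rich}. So $G_0$ always has a grid model, and the search succeeds.
\end{proof}

\noindent
Theorem~\ref{t-class} follows from Theorem~\ref{t-linkage} and Lemma~\ref{l-reduce}.

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $v_1,\ldots,v_n$ be the vertices of $G$, and let $G_i=G[\{v_1,\ldots,v_i\}]$. For $i=1,\ldots,n$, we search for a $K_{3,3}$-model in $G_i$, and we stop as soon as we find one. When we reach $G_i$, we know that $G_i-v_i\in\CC$. So by Lemma~\ref{l-reduce} and Theorem~\ref{t-linkage}, each search takes time $2^{(\log n)^{O(1)}}$.
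\end{proof}

\section{Conclusions}\label{s-con}

We gave a structure theorem for graphs with no $K_{3,3}$ induced minor and used it to recognise them in quasi-polynomial time. We made no attempt to optimise the exponents, which are large. We end with three questions.

First, is {\sc $K_{3,3}$-Induced Minor} polynomial-time solvable? Our recursion has logarithmic depth, but the more serious obstacle is the polylogarithmic bound in Theorem~\ref{t-wagner}-(i). We have not determined whether this bound must depend on $n$. If it must, then one could instead look for separators that a well-chosen model meets in only boundedly many vertices.

Second, what is the complexity of {\sc $K_{3,\ell}$-Induced Minor} for $\ell\geq4$? Both Lemma~\ref{l-rails} and Lemma~\ref{l-core} use the fact that a single twist or cross already creates the excluded graph, so new arguments are needed.

Finally, can {\sc $H$-Induced Minor} be solved in quasi-polynomial time for every graph $H$ on six vertices? The prism and the octahedron are natural cases to consider next.

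\begin{thebibliography}{99}

\bibitem{ABPT25}
P.~Aboulker, \'E.~Bonnet, T.~Picavet and N.~Trotignon. Induced disjoint paths without an induced minor. arXiv:2502.05289, 2025.

\bibitem{BDDHMPT26}
N.~Bousquet, C.~Dallard, M.~Dumas, C.~Hilaire, M.~Milani\v{c}, A.~Perez and N.~Trotignon. Induced minor models. I. Structural properties and algorithmic consequences. 2026.

\bibitem{CDD24}
R.~Campbell, J.~Davies, M.~Distel, B.~Frederickson, J.~P.~Gollin, K.~Hendrey, R.~Hickingbotham, S.~Wiederrecht, D.~R.~Wood and L.~Yepremyan. Treewidth, Hadwiger number, and induced minors. arXiv:2410.19295, 2024.

\bibitem{CCEL26}
M.~Chudnovsky, J.~Codsi, A.~E~S and D.~Lokshtanov. Tree independence IX. A trichotomy for excluded induced minors. arXiv:2607.12090, 2026.

\bibitem{CCFL26}
M.~Chudnovsky, J.~Codsi, D.~Fischer and D.~Lokshtanov. Induced minors and subpolynomial treewidth. Preprint.

\bibitem{CEL25}
M.~Chudnovsky, A.~E~S and D.~Lokshtanov. (Treewidth, clique)-boundedness and poly-logarithmic tree-independence. arXiv:2510.15074, 2025.

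\bibitem{DDHP25}
C.~Dallard, M.~Dumas, C.~Hilaire and A.~Perez. Induced minor models. II. Sufficient conditions for polynomial-time detection of induced minors. arXiv:2501.00161, 2025.

\bibitem{DMS24}
C.~Dallard, M.~Milani\v{c} and K.~\v{S}torgel. Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure. {\it Journal of Combinatorial Theory, Series B}, 167, 2024.

\bibitem{EMPT26}
T.~Eagling-Vose, B.~Martin, D.~Paulusma and N.~Trotignon. On detecting $H$-induced minors for small $H$. arXiv:2604.24216, 2026.

\bibitem{FKMP95}
M.~R.~Fellows, J.~Kratochv\'il, M.~Middendorf and F.~Pfeiffer. The complexity of induced minors and related problems. {\it Algorithmica}, 13:266--282, 1995.

\bibitem{GKL23}
P.~Gartland, T.~Korhonen and D.~Lokshtanov. On induced versions of Menger's theorem on sparse graphs. arXiv:2309.08169, 2023.

\bibitem{HNST23}
K.~Hendrey, S.~Norin, R.~Steiner and J.~Turcotte. On an induced version of Menger's theorem. arXiv:2309.07905, 2023.

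\bibitem{Ko09}
Y.~Kobayashi. Induced disjoint paths problem in a planar digraph. {\it Discrete Applied Mathematics}, 157:3231--3238, 2009.

\bibitem{KL24}
T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. In {\it Proceedings of SODA 2024}.

\bibitem{MT01}
B.~Mohar and C.~Thomassen. {\it Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{RS95}
N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. {\it Journal of Combinatorial Theory, Series B}, 63:65--110, 1995.

\bibitem{Sc94}
A.~Schrijver. Finding $k$ disjoint paths in a directed planar graph. {\it SIAM Journal on Computing}, 23:780--788, 1994.

\bibitem{Se80}
P.~D.~Seymour. Disjoint paths in graphs. {\it Discrete Mathematics}, 29:293--309, 1980.

\bibitem{Th80}
C.~Thomassen. 2-linked graphs. {\it European Journal of Combinatorics}, 1:371--378, 1980.

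\bibitem{Wa37}
K.~Wagner. \"Uber eine Erweiterung eines Satzes von Kuratowski. {\it Deutsche Mathematik}, 2:280--285, 1937.

\end{thebibliography}
\end{document}
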